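\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hor}{\theta^{hor}}
\newcommand{\ver}{\theta^{ver}}
\newcommand{\opt}{\theta_{opt}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\step}[1]{\par\medskip\emph{\textbf{#1}}}

\title{Optimal branching in a two-dimensional frustrated spin system:\\ Sharp asymptotics and a non-periodic ground state pattern}
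\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $J_1$-$J_3$ spin model on a square lattice with a ferromagnetic boundary condition, in the parameter regime in which the chirality domains are expected to branch. We compute the minimal energy to leading order, including the exact constant, and we identify the microstructure. At all but a vanishing fraction of boundary points and length scales, minimizers are close to a rescaled piece of one explicit self-similar pattern. This pattern is generated by signed binary expansions and, unlike the usual branching constructions, it is not periodic along the boundary. The main tool is a sharp lower bound for the limiting four-gradient problem, together with an analysis of the case of equality.
\end{abstract}

\section{Introduction}

Competing ferromagnetic and antiferromagnetic interactions can produce helical order, and a boundary that does not fit the helices forces a fine mixture of chiralities. The aim of this paper is to find out which mixture has the least energy. Let $\Omega:=[0,1)^2$, $\eps\in(0,1/2)$, and let $u\colon\Omega\cap\eps\Z^2\to\mathbb S^1$, $u_{i,j}=u(i\eps,j\eps)$, be a spin field. Up to normalization and boundary terms, the $J_1$-$J_3$ energy with $J_1/J_3=4(1-\delta)$, $\delta\in(0,1)$, is
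\begin{equation}\label{eq:E}
E_{\eps,\delta}(u):=\frac{\eps^2}2\sum|u_{i,j}-2(1-\delta)u_{i+1,j}+u_{i+2,j}|^2+\frac{\eps^2}2\sum|u_{i,j}-2(1-\delta)u_{i,j+1}+u_{i,j+2}|^2,
\end{equation}
where the sums run over all triples in $\Omega$. The energy vanishes on four families of helices, which turn by the angle $\pm\opt$, $\opt:=\arccos(1-\delta)$, along rows and along columns. None of them is compatible with the boundary condition $u_{0,j}=(0,1)^T$. Under this condition, Ginster, Koser and Zwicknagl \cite{GKZ} proved
\begin{equation}\label{eq:scaling}
\min E_{\eps,\delta}\le C\min\Big\{\delta^2,\ \eps\delta^{3/2}\Big(\Big|\ln\frac{\eps}{\delta^{1/2}}\Big|+1\Big),\ \eps\delta^{1/2}\Big\}.
\end{equation}
The three terms come from a ferromagnetic state, a branching construction and an array of vortices. They also obtained a matching lower bound in part of the parameter range, in particular for $\eps\ge\delta$. Scaling laws for continuum versions of the problem are due to Ginster and Zwicknagl \cite{GZ} for gradient fields, and to Ginster \cite{G} for fields with vortices. Results of this type fix the order of magnitude of the energy. They do not distinguish between the many patterns that attain it.

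\medskip
{\bf Sharp asymptotics.} We treat the whole regime in which the second term in \eqref{eq:scaling} is much smaller than the other two. There we show
\[
\min E_{\eps,\delta}=\Big(\frac{8\sqrt2}{3}+o(1)\Big)\,\eps\delta^{3/2}\log_2\frac{\delta^{1/2}}{\eps},
\]
see Theorem \ref{thm:spin}. The factor $\frac{8\sqrt2}3\eps\delta^{3/2}$ is the energy of a chirality wall of unit length parallel to a lattice direction. It is known from the work of Cicalese and Solombrino \cite{CS} and of Cicalese, Forster and Orlando \cite{CFO}, who derived the two-dimensional sharp-interface model used below. The new point is that each doubling of the distance from the boundary costs exactly one such wall. The geometry used in \cite{GKZ} costs two.

\medskip
{\bf The optimal pattern.} We construct an explicit pattern $\varphi_*$ that attains this value, and we prove that it is the only possibility. If one zooms into a minimizer at a random boundary point and on a random scale, then the chirality field converges in law to a random piece of $\nabla\varphi_*$. The pattern is built from two blocks. Their order is governed by the parity of the number of nonzero digits in a signed binary expansion, in analogy with the Thue--Morse sequence. Thus a finite-range interaction and a constant boundary condition produce a non-periodic ground state pattern.

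For comparison, minimizers of the Kohn--M\"uller model \cite{KM} are asymptotically self-similar by a theorem of Conti \cite{C}, which does not identify the pattern; see \cite{DHR} for a numerical study. The closest earlier result that we know of is Goldman's explicit solution of a branched transport problem \cite{Go}, where the minimizer is a regular dyadic tree.

For the lower bound we regard the distance from the boundary as time, so that a pattern becomes a coarsening sawtooth function. We compare its teeth at times $t$ and $2t$ by means of the truncated variation, a quantity introduced by {\L}ochowski in probability theory, see \cite{L}. The description of local patterns by invariant probability measures follows Alberti and M\"uller \cite{AM} and Sandier and Serfaty \cite{SS}. Here the average is taken over scales as well as over positions.

\medskip
{\bf Outline.} Section \ref{sec:model} contains the setting, the optimal pattern and the main results. Elementary facts are collected in Section \ref{sec:prelim}. We solve the sharp-interface problem in Section \ref{sec:sharp} and return to the spin model in Section \ref{sec:spin}.

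\section{The mathematical model and main results}\label{sec:model}

\subsection{Notation}
Let $\HH:=(0,\infty)\times\R$ and $Q_R:=(0,R)\times(-R,R)$. For $y\in\R$ and $r>0$ we rescale scalar functions $\varphi$, vector fields $\chi$ and measures $\mu$ on $\HH$ by
\[
\varphi^{y,r}(p):=\tfrac1r\varphi\big((0,y)+rp\big),\qquad\chi^{y,r}(p):=\chi\big((0,y)+rp\big),\qquad\mu^{y,r}(B):=\tfrac1r\mu\big((0,y)+rB\big).
\]
We write $a_+:=\max\{a,0\}$ and denote by $\Rot(\theta)$ the rotation by the angle $\theta$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Spin fields and their chirality}
Let $\mathcal S_0(\Omega,\eps)$ be the set of spin fields with $u_{0,j}=(0,1)^T$ for all $j$. Define $\hor_{i,j},\ver_{i,j}\in[-\pi,\pi)$ by $u_{i+1,j}=\Rot(\hor_{i,j})u_{i,j}$ and $u_{i,j+1}=\Rot(\ver_{i,j})u_{i,j}$. The circulation around a lattice square satisfies
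\begin{equation}\label{eq:circ}
\hor_{i,j}+\ver_{i+1,j}-\hor_{i,j+1}-\ver_{i,j}\in\{0,\pm2\pi\}.
\end{equation}
If it is nonzero, the square is called a \emph{vortex}, and one of the four angles has modulus at least $\pi/2$. The \emph{chirality} of $u$ is the piecewise constant field
\[
\chi(u):=\opt^{-1}\big(\hor_{i,j},\ver_{i,j}\big)\quad\text{on }(i\eps,j\eps)+[0,\eps)^2,
\]
extended to $\HH$ by setting undefined angles to zero. We use the parameters
\[
\sigma:=\frac\eps\opt,\qquad L:=\log_2\frac1\sigma,\qquad\tau:=4\cos\opt\,(\sin\opt-\opt\cos\opt).
\]
As $\delta\to0$ we have $\opt=(1+o(1))\sqrt{2\delta}$ and $\tau=(\frac43+o(1))\opt^3$. A wall will have width of order $\sigma$ and energy $\eps\tau$ per unit length.

\subsection{The sharp-interface model}
Let $\cA$ be the set of Lipschitz functions $\varphi\colon\overline\HH\to\R$ with $\varphi(0,\cdot)=0$ and $\nabla\varphi\in\{\pm1\}^2$ a.e., for which
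\[
\cE(\varphi,\cdot):=\tfrac12|\partial_{11}\varphi|+\tfrac12|\partial_{22}\varphi|
\]
is a locally finite measure on $\HH$. Up to a constant factor this is the energy of \cite{CFO}. A horizontal or vertical wall costs its length, and a diagonal wall costs the sum of the lengths of its two projections. Every $\varphi\in\cA$ is $1$-Lipschitz in each variable, and $|\varphi(x,y)|\le x$.

We equip $\cA$ with locally uniform convergence. A Borel probability measure $P$ on $\cA$ is \emph{invariant} if it is preserved by all maps $\varphi\mapsto\varphi^{y,r}$. Its energy per unit length and per dyadic scale is
\[
e(P):=\int\cE\big(\varphi,(1,2)\times(0,1)\big)\,dP(\varphi).
\]

\subsection{The optimal pattern}\label{sec:pattern}
Define signs $\omega\colon\Z\to\{\pm1\}$ by
\[
\omega(0)=1,\qquad\omega(2j)=\omega(j),\qquad\omega(4j\pm1)=-\omega(j).
\]
In other words, $\omega(j)=-1$ exactly if the non-adjacent signed binary expansion of $j$ (see \cite{R}) has an odd number of nonzero digits. We extend $\omega$ to the dyadic rationals by $\omega(2y)=\omega(y)$.

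Let $D=(jW,(j+1)W)$ with $W\in2^\Z$ and $j\in\Z$. We call $D$ \emph{even} if its endpoints have the same sign, and \emph{odd} otherwise. The \emph{leading endpoint} $o$ of $D$ is the one in $2W\Z$. With $d:=|y-o|$ we define $\varphi_*$ on the block $[W/4,W/2]\times\overline D$ by
\begin{align}
\varphi_*(x,y)&:=\omega(o)\big(x-\min\{d,W-d\}\big)&&\text{if $D$ is even,}\label{eq:even}\\
\varphi_*(x,y)&:=\omega(o)\cdot\begin{cases}x-d,&0\le d\le x+W/4,\\ d-W/2-x,&x+W/4\le d\le3W/4,\\ W-d-x,&3W/4\le d\le W,\end{cases}&&\text{if $D$ is odd,}\label{eq:odd}
\end{align}
see Figure \ref{fig:blocks}. The blocks tile $\HH$, and we set $\varphi_*(0,\cdot):=0$. The midpoint of $D$ has the sign $-\omega(o)$. This gives the following subdivision rule.
\begin{itemize}
\item[(R)] Both halves of an even interval are odd. In an odd interval, the half at the leading endpoint is odd and the other half is even. The leading endpoint of an odd half is the endpoint that it shares with the whole interval.
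\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[dashed](0,0)--(0,4) (1,0)--(1,4);
\draw[thick](0,0)--(1,0) (0,2)--(1,2) (0,4)--(1,4);
\node at(.5,1){\small$+-$};\node at(.5,3){\small$++$};\node[left]at(0,0){$o$};
\begin{scope}[xshift=3.5cm]
\draw[dashed](0,0)--(0,4) (1,0)--(1,3);
\draw[thick](0,0)--(1,0) (0,2)--(1,3)--(0,3) (1,3)--(1,4)--(0,4);
\node at(.5,1.2){\small$+-$};\node at(.32,2.75){\small$-+$};\node at(.5,3.5){\small$--$};\node[left]at(0,0){$o$};
\end{scope}
\end{tikzpicture}
\caption{The even block (left) and the odd block (right) for $\omega(o)=1$, with the signs of $(\partial_1\varphi_*,\partial_2\varphi_*)$. Solid lines are walls.}\label{fig:blocks}
\end{figure}

\subsection{Main results}
We begin with the solution of the sharp-interface problem.

\begin{theorem}[Optimal branching in the sharp-interface model]\label{thm:sharp}\leavevmode
\begin{itemize}
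\item[\textup{(i)}] We have $\varphi_*\in\cA$, and for all $\varphi\in\cA$ and $h\in(0,1)$
\[
\cE\big(\varphi,(h,1)\times(0,1)\big)\ge\log_2\tfrac1h-3,\qquad\cE\big(\varphi_*,[h,1]\times[0,1]\big)\le\log_2\tfrac1h+C.
\]
\item[\textup{(ii)}] Every invariant measure $P$ satisfies $e(P)\ge1$. Equality holds for exactly one invariant measure $P_*$.
\item[\textup{(iii)}] For $P_*$-a.e.\ $\varphi$ the following holds. For every $R>0$ there are $y\in\R$ and $r>0$ with $\varphi=\varphi_*^{y,r}$ on $Q_R$, and none of the functions $\varphi(x,\cdot)$, $x>0$, is periodic.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is contained in Lemma \ref{lem:pattern} and Proposition \ref{prop:main}. Propositions \ref{prop:comp} and \ref{prop:upper}, applied for instance with $\delta_n=\eps_n\to0$, provide an invariant measure with $e(P)\le1$. The remaining assertions are Proposition \ref{prop:rigid}.
\end{proof}

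For the spin model we consider sequences $(\eps_n,\delta_n)$ in the \emph{branching regime}
\begin{equation}\label{eq:regime}
\frac{\eps_n}{\delta_n^{1/2}}\to0\qquad\text{and}\qquad\delta_n\ln\frac{\delta_n^{1/2}}{\eps_n}\to0 .
\end{equation}
Equivalently, $\sigma_n\to0$ and $\delta_nL_n\to0$. In particular $\delta_n\to0$. Let $\Pi_n$ be the probability measure $\frac{dy\,dr}{r|\ln\sigma_n|}$ on $(0,1)\times(\sigma_n,1)$. It gives the same weight to all boundary points and to all dyadic scales between the wall width and the sample size.

\begin{theorem}[Energy and microstructure of minimizers]\label{thm:spin}
Assume \eqref{eq:regime}.
\begin{itemize}
\item[\textup{(i)}] As $n\to\infty$,
\[
\min\big\{E_{\eps_n,\delta_n}(u):u\in\mathcal S_0(\Omega,\eps_n)\big\}=\Big(\frac{8\sqrt2}3+o(1)\Big)\,\eps_n\delta_n^{3/2}\log_2\frac{\delta_n^{1/2}}{\eps_n}.
\]
\item[\textup{(ii)}] Let $u_n\in\mathcal S_0(\Omega,\eps_n)$ satisfy $E_{\eps_n,\delta_n}(u_n)\le(1+o(1))\min E_{\eps_n,\delta_n}$, and let $(y,r)$ have the law $\Pi_n$. Then for every $R>0$ the random field $\chi(u_n)^{y,r}$ converges in law in $L^1(Q_R;\R^2)$ to $\nabla\varphi$, where $\varphi$ has the law $P_*$. In particular, for every $\eta>0$,
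\[
\Pi_n\Big(\Big\{(y,r):\ \inf_{y',r'}\big\|\chi(u_n)^{y,r}-\nabla\varphi_*^{y',r'}\big\|_{L^1(Q_R)}>\eta\Big\}\Big)\to0 .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Let $u_n$ be as in (ii) and $F_n:=E_{\eps_n,\delta_n}(u_n)/(\eps_n\tau_nL_n)$. Proposition \ref{prop:upper} gives $\limsup F_n\le1$. By Proposition \ref{prop:comp}, every subsequence has a further subsequence along which $F_n$ converges and the rescaled fields converge in law to an invariant limit $P$ with $e(P)\le\lim F_n$. By Theorem \ref{thm:sharp}, $\lim F_n=1$ and $P=P_*$. Both assertions follow.
\end{proof}

\begin{remark}
The branching construction in \cite[Section 5.1]{GKZ} uses, per dyadic scale, horizontal, diagonal and vertical walls of energy $\frac12$, $1$ and $\frac12$. Its wall energy is therefore twice the minimal one.
\end{remark}

\begin{remark}
The competitors of Proposition \ref{prop:upper} have vanishing angles on the first and the last bond of each row and column. Hence Theorem \ref{thm:spin} also holds under the additional periodicity condition of \cite[Section 5.3]{GKZ}. We make no claim outside the regime \eqref{eq:regime}, and part (ii) allows for a vanishing fraction of exceptional positions and scales.
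\end{remark}

\section{Preliminaries}\label{sec:prelim}

\textbf{The energy of three spins.} A triple with consecutive angles $s_1,s_2$ contributes $\frac{\eps^2}2G(s_1,s_2)$ to \eqref{eq:E}, where
\begin{equation}\label{eq:G}
G(s_1,s_2):=|e^{-\mathrm is_1}-2\cos\opt+e^{\mathrm is_2}|^2=(\cos s_1+\cos s_2-2\cos\opt)^2+(\sin s_2-\sin s_1)^2 .
\end{equation}
Let $\bar s$ be the projection of $s$ onto $[-\opt,\opt]$, and set
\[
\Phi_0(s):=\sin s-s\cos\opt,\qquad\Phi(s):=\Phi_0(\bar s)/\Phi_0(\opt)\in[-1,1].
\]
The next lemma expresses the Modica--Mortola structure found in \cite{CS,CFO}. Its first estimate is essentially the one used in \cite{CFO,GKZ} to count vortices.

\begin{lemma}\label{lem:triple}
If $\delta$ is small enough, then for all $s_1,s_2\in[-\pi,\pi]$
\[
G(s_1,s_2)\ge c\max_{k=1,2}(s_k^2-\opt^2)^2\qquad\text{and}\qquad G(s_1,s_2)\ge\tau|\Phi(s_2)-\Phi(s_1)|.
\]
\end{lemma}
\begin{proof}
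With $a:=|e^{\mathrm is_k}-2\cos\opt|\le3$ we have
\[
\sqrt G\ge|a-1|\ge\tfrac14|a^2-1|=\cos\opt\,|\cos\opt-\cos s_k|\ge c|s_k^2-\opt^2|.
\]
For the second estimate we may assume $s_1<s_2$. Suppose first that $|s_1|,|s_2|\le\opt$, and put $m:=\frac{s_1+s_2}2$ and $d:=\frac{s_2-s_1}2$. Then
\begin{align*}
G&=4(\cos m-\cos\opt\cos d)^2+4\cos^2\opt\sin^2d\ge8\cos\opt\sin d\,(\cos m-\cos\opt\cos d)\\
&=4\cos\opt\,(\sin s_2-\sin s_1-\cos\opt\sin2d)\ge4\cos\opt\,\big(\Phi_0(s_2)-\Phi_0(s_1)\big).
\end{align*}
This is the claim, since $\Phi_0$ increases on $[-\opt,\opt]$. Otherwise one of $\bar s_1,\bar s_2$ is a zero of $\Phi_0'$, so that $\tau|\Phi(s_2)-\Phi(s_1)|\le2\opt|\bar s_2-\bar s_1|^2$. If $|s_1|,|s_2|\le1$, then \eqref{eq:G} gives $G\ge\frac14|\bar s_2-\bar s_1|^2$. If not, then $G\ge c$ by the first estimate. In both cases the claim follows for small $\opt$.
\end{proof}

\textbf{The energy of the optimal pattern.}

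\begin{lemma}\label{lem:pattern}
We have $\varphi_*\in\cA$ and $\cE(\varphi_*,[h,1]\times[0,1])\le\log_2\frac1h+C$ for all $h\in(0,1)$.
\end{lemma}
\begin{proof}
On the horizontal sides of a block we have $\varphi_*(x,y)=\omega(y)x$. On its right side, $\varphi_*$ is affine if $D$ is odd, and it is the tent \eqref{eq:even} if $D$ is even. On its left side, $\varphi_*$ is affine on each odd half of $D$ and is the corresponding tent on an even half. Hence $\varphi_*$ is continuous, and $\varphi_*\in\cA$.

By (R), we have $\partial_1\varphi_*=\omega(o)$ immediately to the right of every block. So the right side carries no wall if $D$ is even, and a wall of length $W/4$ if $D$ is odd. Attribute to each block its inner walls, the wall on its right side, and half of each horizontal side. An even block then has the energy $W/2$. An odd block has the energy $W/2+W/2+W/4=5W/4$, from horizontal, diagonal and vertical walls.

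Let $a_k$ be the fraction of odd intervals among the dyadic subintervals of $(0,1)$ of length $2^{-k}$. By (R), $a_{k+1}=1-a_k/2$, so $a_k=\frac23+O(2^{-k})$. The corresponding blocks have the total energy $\frac54a_k+\frac12(1-a_k)=1+O(2^{-k})$. It remains to sum over $k$.
\end{proof}

\textbf{Slices.} Let $\varphi\in\cA$. We refer to $x$ as \emph{time}. Recall that the total variation of a partial derivative on an open rectangle is the integral of the variations of the corresponding one-dimensional slices \cite[Theorem 3.103]{AFP}. Hence, for a.e.\ $x$, the slice $\varphi(x,\cdot)$ is a \emph{sawtooth}: it has slopes $\pm1$ and locally finitely many kinks. Given an open interval $Y$, the \emph{segments} at time $x$ in $Y$ are the maximal open subintervals of $Y$ on which this slice is affine. They have length at most $2x$. Let $N(x,Y)$ be their number, and let $M(t,y)$ be the number of jumps of $\partial_1\varphi(\cdot,y)$ in $(t,2t)$. For bounded $Y$ we obtain
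\begin{equation}\label{eq:slicing}
\cE\big(\varphi,(t,2t)\times Y\big)+t=\int_t^{2t}N(x,Y)\,dx+\int_YM(t,y)\,dy .
\end{equation}

A time $x$ is \emph{regular} if $\varphi(x,\cdot)$ is a sawtooth and each segment has a \emph{velocity} $v\in\{\pm1\}$, in the sense that $\partial_1\varphi(x,y)$ exists and equals $v$ for a.e.\ $y$ in the segment. The endpoint of a segment at which $v\varphi(x,\cdot)$ is larger is its \emph{base}. The other endpoint is its \emph{tip}.

\begin{lemma}\label{lem:speed}
Let $\varphi\in\cA$ and let $Y$ be a bounded open interval. For a.e.\ $x$ there are times $x_j<x$ with $x_j\to x$ and $N(x_j,Y)=N(x,Y)$ such that, for every $k$, the $k$-th segments at the times $x_j$ and $x$ have the same slope and their lengths differ by at most $x-x_j$. Moreover, a.e.\ time is regular.
\end{lemma}
\begin{proof}
All but countably many points of a level set of $N(\cdot,Y)$ are limits from the left of points $x_j$ of the same level set. The slices converge uniformly and have the same number of kinks in $Y$. Therefore the kinks converge, and for large $j$ the $k$-th segments have the same slope $s_k=-s_{k+1}$. The two affine functions that describe them differ by a constant $c_k$ with $|c_k|\le x-x_j$. The $k$-th kink is thus displaced by $s_k(c_{k+1}-c_k)/2$. This bounds the change of length of the first and the last segment. The length of any other segment changes by $s_k(c_{k+1}-c_{k-1})/2$, which is also at most $x-x_j$ in modulus.

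Any two points of the $k$-th segment have the same difference quotient in time for large $j$. So $\partial_1\varphi(x,\cdot)$ is constant on this segment wherever it exists. For a.e.\ $x$, it exists and equals $\pm1$ almost everywhere. Taking $Y=(-m,m)$, $m\in\N$, proves the last assertion.
\end{proof}

\section{Proof of the sharp-interface result}\label{sec:sharp}

\subsection{Lower bound}\label{sec:lower}
Fix $\varphi\in\cA$ and $t>0$ such that $t$ and $2t$ are regular. The truncated variation of a continuous function $f$ on a bounded open interval $Y$ at the level $\lambda>0$ is
\[
\TV^\lambda(f,Y):=\sup\sum_k\big(|f(b_k)-f(a_k)|-\lambda\big).
\]
The supremum runs over all finite, possibly empty, families of pairwise disjoint intervals $(a_k,b_k)\subseteq Y$. We let the level decrease in time and set
\[
V_Y(x):=\TV^{3t-x}\big(\varphi(x,\cdot),Y\big)\qquad\text{for }x\in[t,2t].
\]

\begin{lemma}[Growth of the truncated variation]\label{lem:TV}
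The function $V_Y$ is Lipschitz, $V_Y(t)=0$, and $V_Y'(x)\le N(x,Y)$ for a.e.\ $x\in(t,2t)$.
\end{lemma}
\begin{proof}
Only intervals longer than $t$ give a positive contribution, so it suffices to consider families of at most $|Y|/t$ intervals. Hence the supremum is attained and $V_Y$ is Lipschitz. Since $|\varphi(t,\cdot)|\le t$, we have $V_Y(t)=0$.

Let $x$ be a point of differentiability as in Lemma \ref{lem:speed}, and choose an optimal family of $k$ intervals at time $x$. Near both ends of such an interval, the slope has the sign of the increment over the interval, since otherwise it would pay to shorten it. Moreover, each endpoint is a kink or an endpoint of $Y$. Otherwise it would pay to extend the interval, or to merge it with an adjacent one, whose increment would then have the same sign.

So each interval is a union of an odd number $2l+1$ of segments, and $l$ of these run against the increment. Let $\mathcal R$ be the set of all segments that run against the increment of their interval, and let $\mathcal U$ be the set of segments not covered by the family. Then $N(x,Y)=k+2\#\mathcal R+\#\mathcal U$ and
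\[
V_Y(x)=|Y|-2\sum_{S\in\mathcal R}|S|-\sum_{S\in\mathcal U}|S|-k(3t-x).
\]
We test $V_Y(x_j)$ with the corresponding unions of segments. Lemma \ref{lem:speed} yields $V_Y(x_j)\ge V_Y(x)-N(x,Y)(x-x_j)$, and the claim follows.
\end{proof}

Next we describe the horizontal lines that cross no wall between the times $t$ and $2t$. Let $Y_0$ be an open interval. We write $I$ for segments at time $t$ and $J$ for segments at time $2t$ in $Y_0$. A \emph{strand} is a nonempty set $K=I\cap J$ on which $\varphi(2t,\cdot)-\varphi(t,\cdot)\equiv vt$ for some $v\in\{\pm1\}$. By the Lipschitz bound, $\varphi(x,y)=\varphi(t,y)+v(x-t)$ on $[t,2t]\times K$. At each regular time $x\in[t,2t]$, the strand is therefore contained in a segment $S_K(x)$ with velocity $v$.

\begin{lemma}\label{lem:strand}
Let $K=I\cap J$ be a strand and let $x\in[t,2t]$ be regular. The part of $S_K(x)$ between $K$ and the base lies in $I$, and the part between $K$ and the tip lies in $J$. In particular $S_K(x)\subseteq I\cup J$. Moreover, $S_K(x)$ contains no other strand.
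\end{lemma}
\begin{proof}
By symmetry we may assume that $v=-1$ and that the slope is $+1$, so that the base is the lower endpoint. Fix $y_0\in K$ and $y\in S_K(x)$. The function $\varphi(\cdot,y)-\varphi(\cdot,y_0)$ is nondecreasing on $[t,2t]$, is bounded in modulus by $|y-y_0|$, and equals $y-y_0$ at time $x$. If $y<y_0$, it must have the same value at time $t$. If $y>y_0$, it must have the same value at time $2t$. This proves the first assertion.

If $y$ lies in a strand $K'\subseteq S_K(x)$, then $K'$ has the same velocity, and the above function is constant. So $K$ and $K'$ lie in the same $I$ and in the same $J$, that is, $K=K'$.
\end{proof}

We call $J$ \emph{long} if $|J|\ge2t$. A strand $I\cap J$ is \emph{long} if $J$ is long, and \emph{short} otherwise. For bounded $Y_0$ we set
\[
\Theta(x,Y_0):=\sum_{S}(|S|-x)_+\in[0,|Y_0|],
\]
where $S$ runs over the segments at time $x$ in $Y_0$, and we define the \emph{excess}
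\[
X(t,Y_0):=\cE\big(\varphi,(t,2t)\times Y_0\big)+t-|Y_0|-\Theta(2t,Y_0)+\Theta(t,Y_0).
\]
The following estimate is the core of the paper.

\begin{proposition}[The cost of one doubling]\label{prop:main}
If $t$ and $2t$ are regular, then
\begin{equation}\label{eq:main}
\begin{split}
X(t,Y_0)\ge{}&\sum_{I\text{ without strand}}(|I|-t)_++\sum_{I\text{ with a strand}}(t-|I|)_+\\
&+\sum_{\text{long strands }I\cap J}|I\setminus J|+t\,\#\{\text{long $J$ without strand}\}\ \ge\ 0 .
\end{split}
\end{equation}
In particular, $\cE(\varphi,(h,1)\times(0,1))\ge\log_2\frac1h-3$ for all $h\in(0,1)$.
\end{proposition}
\begin{proof}
Let $k$ be the number of short strands, let $Z$ be the union of the sets $\overline{I\cup J}$ over all short strands, and let $\mathcal Y$ be the family of components of $Y_0\setminus Z$.

Let $x\in[t,2t]$ be regular. By Lemma \ref{lem:strand}, the short strands lie in $k$ different segments at time $x$, and these segments are contained in $Z$. No segment meets two members of $\mathcal Y$, since it would then contain a short strand. Together with Lemma \ref{lem:TV} this gives
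\begin{equation}\label{eq:count}
N(x,Y_0)\ge k+\sum_{Y\in\mathcal Y}N(x,Y)\ge k+\sum_{Y\in\mathcal Y}V_Y'(x)\qquad\text{for a.e.\ }x\in(t,2t).
\end{equation}
In particular, each long $J$ meets at most one $Y\in\mathcal Y$. We integrate \eqref{eq:count} and test $V_Y(2t)=\TV^t(\varphi(2t,\cdot),Y)$ with the nonempty intervals $J\cap Y$, where $J$ is long. Up to finitely many points, long segments meet $Z$ only in the sets $I\setminus J$ belonging to short strands. Therefore
\[
\int_t^{2t}N(x,Y_0)\,dx\ge kt+\sum_{J\text{ long}}\big(|J\setminus Z|-t\big)\ge\sum_{\text{short strands}}\big(t-|I\setminus J|\big)+\sum_{J\text{ long}}\big(|J|-t\big).
\]
The last sum equals $\Theta(2t,Y_0)+t\,\#\{J\text{ long}\}$.

Outside the strands and a finite set we have $|\varphi(2t,y)-\varphi(t,y)|<t$. Hence $M(t,y)\ge1$ for a.e.\ such $y$, and
\begin{equation}\label{eq:flips}
\int_{Y_0}M(t,y)\,dy\ge|Y_0|-\sum_{\text{strands}}|I\cap J|.
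\end{equation}
We add the two estimates and use \eqref{eq:slicing}. Since each $I$ and each $J$ contains at most one strand, we obtain
\[
X(t,Y_0)\ge\sum_I(|I|-t)_++\sum_{\text{strands}}(t-|I|)+\sum_{\text{long strands}}|I\setminus J|+t\,\#\{\text{long $J$ without strand}\}.
\]
This is \eqref{eq:main}.

Finally, let $m:=\lceil\log_2\frac1h\rceil-1$, and choose $t>h$ with $2^mt<1$ such that $t,2t,\dots,2^mt$ are regular. In the sum of the inequalities $X(2^jt,(0,1))\ge0$ over $0\le j<m$, the terms $\Theta$ telescope. Hence $\cE(\varphi,(h,1)\times(0,1))\ge m-1-2^mt\ge\log_2\frac1h-3$.
\end{proof}

\subsection{The case of equality}
A point $y$ is \emph{extremal} at time $t$ if $|\varphi(t,y)|=t$. Let $\Sigma(t)$ be the set of these points. If $y\in\Sigma(t)$, then there is a \emph{sign} $s\in\{\pm1\}$ with $\varphi(x,y)=sx$ for all $x\le t$. Since $|\varphi|\le x$, the point $y$ is a kink at all regular times $x\le t$. So the sets $\Sigma(t)$ are locally finite and decrease in $t$, and $\Sigma(t)=\bigcap_{t'<t}\Sigma(t')$.

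A \emph{cell} at time $t$ is a bounded component of $\R\setminus\Sigma(t)$. It is \emph{even} if its endpoints have the same sign, and \emph{odd} otherwise. At regular times, this is also the parity of its number of segments. A given interval is a cell during a time interval of the form $(t_0,t_1]$ or $(t_0,\infty)$, if at all. In particular, there are only countably many cells. We will show that in the case of equality the cells behave like the dyadic intervals of Section \ref{sec:pattern}.

\begin{proposition}[Rigidity]\label{prop:rigid}
Every invariant measure $P$ satisfies $e(P)\ge1$. There is at most one invariant measure with $e(P)=1$, and it has the properties stated in Theorem \ref{thm:sharp} \textup{(iii)}.
\end{proposition}
\begin{proof}
We may assume $e(P)<\infty$, and we write $\EE$ for the expectation under $P$. By Fubini's theorem and scale invariance, each fixed time is almost surely regular. Invariance also gives $\EE\,\cE(\varphi,(t,2t)\times Y)=e(P)|Y|$ for all $t$ and $Y$. Next, $\Theta(t,Y)$ is the measure of the set of all $y$ such that $(y,y+t)\subseteq Y$ and $\varphi(t,\cdot)$ is affine on $(y,y+t)$. So $\EE\,\Theta(t,Y)=p(|Y|-t)_+$ with a number $p\in[0,1]$ that does not depend on $t$. It follows that
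\[
0\le\EE X(t,Y)=(e(P)-1)|Y|+(1+p)t\qquad\text{if }|Y|\ge2t .
\]
Letting $|Y|\to\infty$ shows $e(P)\ge1$. From now on let $e(P)=1$, so that
\begin{equation}\label{eq:bounded}
\EE X(t,(0,\ell))\le2t\qquad\text{for all }\ell\ge2t.
\end{equation}

\step{Step 1. The excess vanishes locally.}
We use the following observation twice. Assign to $\varphi$, compatibly with vertical translations, a family of bounded intervals with positive weights. The expected total weight of the intervals contained in $(0,\ell)$ is superadditive in $\ell$. If it is bounded, then it vanishes, and the family is almost surely empty.

A term on the right-hand side of \eqref{eq:main} does not depend on $Y_0$ once $Y_0$ contains the $10t$-neighbourhood of the segment in question. Use the positive terms as weights of these neighbourhoods. By \eqref{eq:bounded}, for each $t$ the following holds almost surely, with $Y_0=\R$.
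\begin{itemize}
\item[(a)] If $|I|>t$, then $I$ contains a strand. If $I$ contains a strand, then $|I|\ge t$.
\item[(b)] Every long $J$ contains a strand $I\cap J$, and $I\subseteq J$.
\end{itemize}
In (b), the segments $I$ and $J$ have the same velocity $v$ and, by Lemma \ref{lem:strand}, the same base $b$. So $\varphi(2t,b)-\varphi(t,b)=vt$. By (a), the segment $I$ is long with respect to the times $t/2$ and $t$, and we can iterate. Using (a) and (b) at all times $2^jt$, $j\in\Z$, we obtain, again for each $t$ almost surely:
\begin{itemize}
\item[(c)] The base of every segment of length at least $t$ at time $t$ lies in $\Sigma(t)$.
\end{itemize}

If $\Sigma(t)=\emptyset$, then by (a)--(c) there are no strands and $\Theta(t,\cdot)=\Theta(2t,\cdot)=0$. In this case \eqref{eq:slicing} and \eqref{eq:flips} give $X(t,Y)\ge\int_t^{2t}N(x,Y)\,dx\ge|Y|/4$ for all $Y$. By \eqref{eq:bounded}, this event has probability zero. By translation invariance, $\Sigma(t)$ is then almost surely unbounded from above and from below.

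By \eqref{eq:slicing}, the excess $X(t,\cdot)$ is additive when an interval is split at a point of $\Sigma(2t)$. We apply the observation to the cells at time $2t$ with positive excess, and find that almost surely
\begin{itemize}
\item[(d)] $X(t,Y_0)=0$ for every cell $Y_0$ at time $2t$.
\end{itemize}
By Fubini's theorem, $P$-a.e.\ $\varphi$ satisfies (a)--(d) for a.e.\ $t$, and all its sets $\Sigma(t)$ are unbounded in both directions. We fix such a $\varphi$ in Steps 2 to 4.

\step{Step 2. The shape of a cell.}
We claim that for a.e.\ $t$ every cell $D$ at time $t$, of length $W$, has the following properties.
\begin{itemize}
\item[(E)] If $D$ is even, then it has exactly two segments, each of them contains a strand, and $2t\le W\le4t$.
\item[(O)] If $D$ is odd, then it has exactly three segments, and $2t<W<4t$. Exactly one endpoint of $D$ lies in $\Sigma(2t)$, and the segment at the other endpoint has length at most $t$.
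\end{itemize}
We may assume that $2t$ is not the length of any cell. Then each odd cell at time $t$ has at least three segments. Let $Y_0$ be a cell at time $2t$, and use the notation from the proof of Proposition \ref{prop:main}. By (d), equality holds a.e.\ in \eqref{eq:count}. Thus
\begin{equation}\label{eq:equality}
\int_t^xN(x',Y_0)\,dx'=k(x-t)+\sum_{Y\in\mathcal Y}V_Y(x)\qquad\text{for all }x\in[t,2t].
\end{equation}

Let $q_Y$ be the number of odd cells at time $t$ that are contained in $Y$. Each interval contributes at most $2x-(3t-x)=3(x-t)$ to $V_Y(x)$. Consider families of disjoint intervals with positive contributions at times $x\downarrow t$. Along a subsequence they converge to disjoint subintervals of $Y$ over which $\varphi(t,\cdot)$ has the increment $\pm2t$. Each of these has extremal endpoints of opposite signs, and so contains an odd cell. Hence $V_Y(x)\le3q_Y(x-t)$ for $x$ close to $t$. On the other hand, $N(x',Y_0)\ge N(t,Y_0)$ for regular $x'$ close to $t$, by uniform convergence of the slices. Now \eqref{eq:equality} yields
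\[
N(t,Y_0)\le k+3\sum_{Y\in\mathcal Y}q_Y .
\]
The $k$ segments with a short strand lie in $Z$, and the odd cells counted on the right lie outside $Z$. So each of these cells has exactly three segments, and all other segments at time $t$ in $Y_0$ contain a short strand.

By (a) and (c), a segment with a strand has length at least $t$ and an extremal endpoint. A cell that consists of such segments therefore has at most two of them, so it has exactly two and is even. Consequently every odd cell in $Y_0$ lies in some $Y\in\mathcal Y$ and has three segments, and (E) holds.

Let $D$ be odd. Its middle segment has length $W/2-t>0$ and no extremal endpoint. By (c), $W<4t$. Since the endpoints of $D$ have opposite signs, they cannot both lie in $\Sigma(2t)$. If an outer segment is longer than $t$, then it contains a strand by (a). This strand is long because $D\cap Z=\emptyset$. By (b) and (c), the base of the segment lies in $\Sigma(2t)$, and it must be the adjacent endpoint of $D$. So at most one outer segment is longer than $t$. Their total length is $W/2+t>2t$, so exactly one is. This proves (O).

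We call the endpoint of an odd cell that stays extremal longer its \emph{leading endpoint}.

\step{Step 3. Cells split in the middle.}
Let $D$ have length $W$. By Step 2, it is a cell during a time interval $(t_0,t_1]$ with $W/4\le t_0<t_1\le W/2$. At time $t_0$ it contains an extremal point.

Suppose that $D$ is even with sign $s$. By (E) and continuity, $s\varphi(x,y)=x-\dist(y,\partial D)$ on $[t_0,t_1]\times D$. The extremal point must be the midpoint, it has the sign $-s$, and $t_0=W/4$.

Suppose that $D$ is odd, and let $s$ be the sign of its leading endpoint $o$. We let $t\downarrow t_0$ in (O). The slice at time $t_0$ consists of three affine pieces, whose lengths, counted from $o$, satisfy $l_1\ge t_0$, $l_2=W/2-t_0>0$ and $l_2\le l_3\le t_0$. Here $l_2\le l_3$ follows from $|\varphi(t_0,\cdot)|\le t_0$. At the second kink we have $s\varphi=l_3-t_0\in(-t_0,0]$. So the only extremal point is the first kink, it has the sign $-s$, and $l_1=2t_0$. The rest of $D$ is a cell at time $t_0$, so its length $W-2t_0$ is at least $2t_0$. Again $t_0=W/4$.

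Thus every cell arises at time $W/4$ from its two halves. Every cell is itself one half of the cell that arises at time $t_1$, and therefore $t_1=W/2$. The midpoint stops being extremal before the endpoints do. Together with the signs just found, this shows that the cells obey the rule (R).

\step{Step 4. Identification of the blocks.}
For even cells we have obtained \eqref{eq:even} in Step 3. Let $D$ be odd, with $o$ and $s$ as above. Let $y_1\in D$ be the point at distance $3W/4$ from $o$, which is the midpoint of the even half of $D$. For a.e.\ $t\in(W/8,W/4)$, the two segments of this half have the velocity $-s$ and the common tip $y_1$. By (E) they contain strands, and by Lemma \ref{lem:strand} with $x=t$ these strands extend to $y_1$. So $y_1$ is a local maximum point of $s\varphi(x,\cdot)$ for all $x\in[t,2t]$. Letting $t\uparrow W/4$, we see that this holds for all $x\in(W/4,W/2)$. By (O), for a.e.\ such $x$ the point $y_1$ is the second of the two kinks in $D$. This determines the slice, and \eqref{eq:odd} follows.

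\step{Step 5. The local structure.}
Since cells at time $t$ have length at least $2t$, the set $\bigcap_t\Sigma(t)$ has at most one point. By translation invariance it is almost surely empty. Then every bounded interval lies in arbitrarily long cells. In particular, any two cells lie in a common one. So all lengths of cells belong to $\rho\,2^\Z$ for a single $\rho=\rho(\varphi)\in[1,2)$, and the cells of each length tile $\R$.

We give each cell one of six \emph{labels}. For an even cell we record its sign. For an odd cell we record the sign of the leading endpoint, and whether this is the upper or the lower endpoint. By (R), the label of a cell determines those of its halves. By Step 4, $D$ and its label therefore determine $\varphi$ on $[0,|D|/2]\times D$.

Consider the Markov chain on labels that passes from a cell to a uniformly chosen half. It leads from the even label with sign $s$ to both odd labels with sign $s$. It leads from an odd label with sign $s$ to itself and to the even label with sign $-s$. So the chain is irreducible and aperiodic. In particular, all six labels occur in $\varphi_*$. Hence on each $Q_R$ the function $\varphi$ agrees with some $\varphi_*^{y,r}$.

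Suppose that a slice $\varphi(x,\cdot)$ is periodic. Then the parities of the cells at time $x$ form a periodic sequence, say of period $q$. The parity of a cell is determined by those of its halves. So if $q$ is even, the cells of twice the length have a parity sequence of period $q/2$. Repeating this, we find a length $W$ for which the period is odd. By (R), the cells of length $W$ at the ends of a cell of length $4W$ are odd. So every fourth cell of length $W$ is odd, and hence all of them are. Then all cells of length $2W$ are even. This is impossible, since every fourth of them is odd as well.

\step{Step 6. Uniqueness.}
By scale invariance, $\log_2\rho$ is uniformly distributed on $[0,1)$. Condition on $\rho$; this preserves translation invariance. Let $D_j$ be the cell of length $2^j\rho$ that contains $0$, and let $\Lambda_j$ be its label. The lower endpoints of the cells of a given length and label form a stationary point process, whose intensity is a multiple of Lebesgue measure. Hence the position of $0$ in $D_j$ is uniformly distributed and independent of $\Lambda_j$. For $m>j$, the label $\Lambda_j$ is therefore obtained from $\Lambda_m$ by $m-j$ steps of the above chain. Letting $m\to\infty$ shows that $\Lambda_j$ has the unique stationary law of the chain.

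So the law of $(\rho,D_j,\Lambda_j)$ is the same for all invariant $P$ with $e(P)=1$. These data determine $\varphi$ on sets that exhaust $\HH$ as $j\to\infty$. Thus $P$ is unique.
\end{proof}

\section{Proof of the result for the spin model}\label{sec:spin}

Throughout this section we assume \eqref{eq:regime}, and we drop the index $n$ from $\eps,\delta,\opt,\sigma,\tau$ and $L$. The proofs do not use Section \ref{sec:sharp}.

\subsection{Local compactness and lower bound}
The energy bound does not exclude vortices in the regime \eqref{eq:regime}. It does imply that they are too sparse to be seen in a typical blow-up.

\begin{proposition}[Compactness of blow-ups]\label{prop:comp}
Let $u_n\in\mathcal S_0(\Omega,\eps)$ be such that $F_n:=E_{\eps,\delta}(u_n)/(\eps\tau L)$ is bounded. Then there are a subsequence and an invariant measure $P$ with $e(P)\le\liminf F_n$ such that the following holds. If $(y,r)$ has the law $\Pi_n$ and $\varphi$ has the law $P$, then $\chi(u_n)^{y,r}$ converges in law to $\nabla\varphi$ in $L^1(Q_R;\R^2)$ for every $R>0$.
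\end{proposition}
\begin{proof}
We may assume that $F_n$ converges.

\step{Step 1. Global bounds.}
Let $\Omega_n:=(0,1-\eps)^2$, $\chi_n=(w_n,z_n):=\chi(u_n)$ and $\zeta_n:=(\Phi(\opt w_n),\Phi(\opt z_n))$. Let $\mu_n$ be the restriction of $\frac12|\partial_1\zeta_{n,1}|+\frac12|\partial_2\zeta_{n,2}|$ to $\Omega_n$, and let $\nu_n$ give the mass $2\pi\sigma$ to the centre of each vortex. Set
\[
g_n:=\big(\dist^2(\chi_n,\{\pm1\}^2)+|\chi_n-\zeta_n|^2\big)\mathbf 1_{\Omega_n}.
\]
The maps $w\mapsto\Phi(\opt w)$ are uniformly Lipschitz and fix $\pm1$. Hence $g_n\le C(w_n^2-1)^2+C(z_n^2-1)^2$. Every bond belongs to a triple, and every vortex has an angle of modulus at least $\pi/2$. So Lemma \ref{lem:triple} gives
\begin{equation}\label{eq:global}
\mu_n(\HH)\le F_nL,\qquad\int_\HH g_n\le\frac{CE_{\eps,\delta}(u_n)}{\opt^4}\le C\sigma L,\qquad\nu_n(\HH)\le\frac{C\sigma E_{\eps,\delta}(u_n)}{\eps^2}\le C\delta L\to0 .
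\end{equation}

\step{Step 2. Random blow-ups.}
The fields $\zeta_n^{y,r}$ belong to $L^\infty(\HH;[-1,1]^2)$, which is compact and metrizable in the weak-$*$ topology. Along a subsequence, the triple $(\zeta_n^{y,r},y,r)$ converges in law. By Skorokhod's representation theorem, there are random variables $(y_n,r_n)$ with the laws $\Pi_n$ on a common probability space such that $\zeta_n^{y_n,r_n}$ converges weakly-$*$ to some $\zeta$ almost surely. We mark the rescaling by $(y_n,r_n)$ with a hat, where $g_n$ is rescaled like a vector field.

Fubini's theorem and \eqref{eq:global} give, for $0<a<b$ and every interval $Y$,
\begin{equation}\label{eq:average}
\EE\,\hat\mu_n\big((a,b)\times Y\big)\le\frac{|Y|\ln(b/a)}{|\ln\sigma|}\,\mu_n(\HH)\le F_n|Y|\log_2\frac ba .
\end{equation}
Averaging over $y_n$ alone, we find in the same way
\[
\EE\,\hat\nu_n(Q_R)\le CR\delta L\qquad\text{and}\qquad\EE\Big[\int_{Q_R}\hat g_n\,\Big|\,r_n\Big]\le\frac{CR\sigma L}{r_n}.
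\]
Both $r_n$ and $\sigma L/r_n$ tend to zero in probability. After passing to a further subsequence, the following therefore holds almost surely for all $R$. The rescaled mesh size $h_n:=\eps/r_n$ tends to zero, the set $(0,y_n)+r_nQ_R$ lies in $\Omega_n$ for large $n$, and
\begin{equation}\label{eq:errors}
\hat\nu_n(Q_R)+\int_{Q_R}\hat g_n\to0 .
\end{equation}
By \eqref{eq:average} and Fatou's lemma, almost surely $\liminf\hat\mu_n(B)<\infty$ for all open rectangles $B\Subset\HH$. We fix an outcome with these properties.

\step{Step 3. Strong convergence.}
Let $B'\Subset B''\Subset B\Subset\HH$ be open rectangles, and consider a subsequence along which $\hat\mu_n(B)$ is bounded. By \eqref{eq:errors}, we have uniformly for small $a>0$
\begin{equation}\label{eq:shift}
\|\hat w_n(\cdot+ae_1)-\hat w_n\|_{L^1(B'')}\le Ca+o(1).
\end{equation}
For small $a,b\in h_n\N$, let $w_n^a:=\frac{h_n}a\sum_{0\le k<a/h_n}\hat w_n(\cdot+kh_ne_1)$. We sum \eqref{eq:circ} over a lattice rectangle with rescaled side lengths $a$ and $b$, divide by $a$, and integrate over the position of the rectangle. This yields
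\[
\|w_n^a(\cdot+be_2)-w_n^a\|_{L^1(B')}\le\frac{2b}a\|\hat z_n\|_{L^1(B)}+b\,\hat\nu_n(B).
\]
Together with \eqref{eq:shift} we get
\[
\|\hat w_n(\cdot+be_2)-\hat w_n\|_{L^1(B')}\le C(a+b/a)+o(1).
\]
For $b\le b_0$ and $a$ comparable to $\sqrt{b_0}$, the right-hand side is at most $C\sqrt{b_0}+o(1)$. Since $\hat w_n$ is piecewise constant, any other vertical shift is controlled by the two neighbouring lattice shifts. The same argument applies to $\hat z_n$, with the two directions exchanged. By the Kolmogorov--Riesz theorem, the subsequence $\hat\chi_n$ is precompact in $L^1(B')$. By \eqref{eq:errors} its limit is $\zeta$, and $\zeta\in\{\pm1\}^2$ a.e.\ in $B'$.

Since $B'$ is arbitrary, $\zeta\in\{\pm1\}^2$ a.e.\ in $\HH$. The components of $\hat\zeta_n$ are bounded by $1$, so weak-$*$ convergence to such a limit implies strong convergence. Hence the whole sequences $\hat\zeta_n$ and $\hat\chi_n$ converge to $\zeta$ in $L^1(Q_R)$ for all $R$.

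\step{Step 4. Identification of the limit.}
Let $\eta\in C_c^\infty((-R,R)^2)$. We multiply \eqref{eq:circ} by $h_n/\opt$ and by the values of $\eta$ at the rescaled lattice points, and sum by parts. There is no boundary term, because $\ver_{0,j}=0$. This gives
\[
\Big|\int_\HH\hat w_n\,\partial_2\eta-\hat z_n\,\partial_1\eta\Big|\le C(\eta)\Big(\hat\nu_n(Q_{R+1})+h_n\|\hat\chi_n\|_{L^1(Q_{R+1})}\Big)\to0 .
\]
So the extension of $\zeta$ by zero is curl-free on $\R^2$. Hence $\zeta=\nabla\varphi$ for a unique Lipschitz function with $\varphi(0,\cdot)=0$. By lower semicontinuity, $\cE(\varphi,B)\le\liminf\hat\mu_n(B)$ for all open rectangles $B\Subset\HH$, and thus $\varphi\in\cA$.

Let $P$ be the law of $\varphi$. Fatou's lemma and \eqref{eq:average} give $e(P)\le\lim F_n$. Finally, $(\zeta_n^{y,r})^{y',r'}=\zeta_n^{y+ry',rr'}$. For fixed $(y',r')$, the law of $(y_n+r_ny',r_nr')$ differs from $\Pi_n$ by $o(1)$ in total variation. Therefore $P$ is invariant.
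\end{proof}

\subsection{Upper bound}

\begin{proposition}[Upper bound]\label{prop:upper}
There are $u_n\in\mathcal S_0(\Omega,\eps)$ with $E_{\eps,\delta}(u_n)\le(1+o(1))\,\eps\tau L$.
\end{proposition}
\begin{proof}
Fix $R\ge1$ and $\psi\in C^\infty(\R)$ with $\psi(s)=|s|$ for $|s|\ge R$, and set
\[
c_\psi:=\int_\R(1-\psi'^2)^2+\psi''^2\,ds .
\]
If we take for $\psi'$ a suitable odd modification of $\tanh$ and let $R$ be large, then $c_\psi$ is as close as we like to $2\int_{-1}^1(1-s^2)\,ds=\frac83$. Constants below may depend on $\psi$ and $R$.

\step{Step 1. Smoothing the walls.}
Choose $h\in2^\Z$ with $100R\sigma\le h<200R\sigma$. In $\{x>h\}$, the walls of $\varphi_*$ form a planar graph with horizontal, vertical and diagonal edges and with vertices in $h\Z^2$. At most $C/h$ vertices lie in $[h,2]\times[-1,2]$. Let $U_k$ be the set of points with $x>2kh$ whose distance from all vertices exceeds $kh$. Within $U_1$, the $R\sigma$-neighbourhoods of different edges are disjoint.

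Near an edge we have $\varphi_*=\ell_0\pm|\ell_1|$ with affine functions $\ell_0,\ell_1$ and $\nabla\ell_1\in\{(1,0),(0,1),(1,\pm1)\}$. Replacing $|\ell_1|$ by $\sigma\psi(\ell_1/\sigma)$ near every edge defines a smooth function $\varphi_1$ on $U_1$. Let $\varphi_2$ be the convolution of the odd extension of $\varphi_*$ in $x$ with a radial mollifier at scale $\sigma$. Then $\varphi_2(0,\cdot)=0$. Both functions differ from $\varphi_*$ by at most $C\sigma$, and their derivatives of order $k\le3$, $k\ge1$, are bounded by $C\sigma^{1-k}$.

Let $\eta$ be a cut-off function supported in $U_1$ with $\eta=1$ on $U_3$ and $|\nabla^k\eta|\le Ch^{-k}$. Let $\kappa\colon[0,1]\to[0,1]$ be smooth with $\kappa=0$ on $[0,h]$, $\kappa(s)=s$ on $[2h,1-2h]$, $\kappa=1$ on $[1-h,1]$, and $|\kappa^{(k)}|\le Ch^{1-k}$ for $k=1,2,3$. We set
\[
\phi(x,y):=\big(\eta\varphi_1+(1-\eta)\varphi_2\big)(\kappa(x),\kappa(y)).
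\]
Then $\phi(0,\cdot)=0$ and $|\nabla^k\phi|\le C\sigma^{1-k}$ for $k=1,2,3$. Moreover, $\phi=\varphi_1$ outside the $6h$-neighbourhood of the vertices and of $\partial\Omega$, and this exceptional set has area at most $C\sigma$. Consider the densities
\[
f_l:=\big(1-(\partial_l\phi)^2\big)^2+\sigma^2(\partial_{ll}\phi)^2\le C,\qquad l=1,2 .
\]
Outside the exceptional set, the integral of $f_l$ along a line in direction $e_l$ is at most $c_\psi\sigma$ for each jump of $\partial_l\varphi_*$ on this line. By Lemma \ref{lem:pattern},
\begin{equation}\label{eq:cont}
\int_\Omega f_1+f_2\le c_\psi\sigma\,\cE\big(\varphi_*,[h,1]\times[0,1]\big)+C\sigma\le c_\psi\sigma L+C\sigma .
\end{equation}

\step{Step 2. The spin field and its energy.}
Set $u_{i,j}:=\Rot(\phi(i\eps,j\eps)/\sigma)(0,1)^T$, so that $u\in\mathcal S_0(\Omega,\eps)$. Recall that $\eps/\sigma=\opt$. Consider the triple in direction $e_l$ that starts at $(i\eps,j\eps)$. By Taylor's formula, its angles satisfy
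\[
s_1,s_2=\opt\big(\partial_l\phi(p)+O(\opt)\big),\qquad s_2-s_1=\opt^2\big(\sigma\partial_{ll}\phi(p)+O(\opt)\big)
\]
for all $p\in(i\eps,j\eps)+[0,\eps)^2$. Hence \eqref{eq:G} gives $G(s_1,s_2)=\opt^4(f_l(p)+O(\opt))$.

If the triple has distance more than $Ch$ from the edges and from $\partial\Omega$, then $s_1=s_2=\pm\opt$ and $G=0$. The squares of the remaining triples cover an area of at most $C\sigma L$. With \eqref{eq:cont} we conclude
\[
E_{\eps,\delta}(u)\le\frac{\opt^4}2\big(c_\psi\sigma L+C\sigma+C\opt\sigma L\big)=\Big(\frac{c_\psi}2+o(1)\Big)\eps\opt^3L=\Big(\frac38c_\psi+o(1)\Big)\eps\tau L .
\]
A diagonal argument with $c_\psi\to\frac83$ completes the proof.
\end{proof}

\end{document}
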